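# One key is enough: a short proof of the average-case lower bound for Shellsort

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Li and Vitányi proved that $p$-pass Shellsort makes $\Omega(pn^{1+1/p})$ data movements on average, for every increment sequence and every $p\le\log_2 n$. We prove this in about ten lines by following a single key. The proof uses the AM–GM inequality, a geometric series and Bernoulli's inequality. It has no cases and no asymptotic estimates, and it gives the explicit constant $1/64$ on the whole range.

## 1. Introduction

Shellsort [8] sorts a permutation of the keys $1,\dots,n$ in $p$ passes, using positive integer increments $h_1,\dots,h_p$ with $h_p=1$. Pass $k$ applies insertion sort to each residue class of positions modulo $h_k$. So pass $k$ is a sequence of *swaps*, each moving one key $h_k$ places to the left and another $h_k$ places to the right.

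Let $M$ be the total number of swaps. Insertion sort makes one swap per inversion of the list it sorts, so $M$ is exactly what Jiang, Li and Vitányi call the total number of inversions. The following is their main theorem [3, Theorem 1], with an explicit constant.

**Theorem 1.** *Let $1\le p\le\log_2 n$. For every increment sequence and a uniformly random input permutation,*

$$
\mathbb E M\ \ge\ \frac1{64}\,p\,n^{1+1/p}.
$$

*In fact, each individual key takes part in at least $p\,n^{1/p}/32$ swaps on average.*

Each swap follows a comparison of its own, so the bound also holds for comparisons. In the accounting of [3, 4] there are $M+np$ comparisons. With that accounting the comparison bound extends at once to $p>\log_2 n$, where $n^{1/p}<2$.

### Previous work

The original proof [3] encodes the whole input by the inversion tables of all the passes and applies Kolmogorov complexity. The journal version [4] turns this into a counting argument, which is the simplest earlier proof known to me. That version states the bound on swaps for $p=o(\log n)$ and bounds comparisons for larger $p$.

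Vitányi [9] later stated the sequence-dependent bound $\Omega(n\sum_k h_{k-1}/h_k)$, where $h_0=n$, with a longer Kolmogorov-complexity argument. We do not use that result.

For upper bounds, Du and Wan [2] give sequences of $O(\log n)$ increments with $O(n\log n)$ comparisons on average. Pang [7] reports an independent proof of that order, and gives an upper bound for every number of passes.

Three ideas used below have precedents.

- Vitányi [9] writes a key's displacement as an integer combination of the increments. He then uses these combinations to describe the whole permutation.
- Pang Wei [6, Section 7] charges the entropy of each key's rank to that key's displacements. This bounds comparisons for a different input distribution, namely random interleavings of sorted chains. It is the closest antecedent of our key-by-key accounting.
- Counting integer vectors to bound distances in a network with a few fixed step lengths goes back to Wong and Coppersmith [10].

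Weighting objects exponentially by their size is also standard, as in the Kraft inequality and Chernoff bounds.

### What is new

The contribution is the proof in Section 2. It reduces the full theorem, including the bound on swaps up to $p=\log_2 n$, to one observation and one chain of inequalities. It does not encode, reconstruct or count permutations, and it needs no entropy estimate. The same proof applies to every sorting method with $p$ swap distances, and to much less random inputs (Theorem 2).

## 2. The proof

Put $t=n^{1/p}\ge2$ and $x=t/(t+8)$. Fix a key $i$. Let $S$ be the number of swaps it takes part in, and write $\mathbb E S=pm$.

Let $d_k$ be the number of steps the key takes to the right in pass $k$, minus the number it takes to the left. Then $S\ge|d_1|+\dots+|d_p|$. The key ends at position $i$, so it started at position $i-\sum_k d_kh_k$. Its starting position is uniform, and therefore

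> the vector $(d_1,\dots,d_p)$ takes each value in $\mathbb Z^p$ with probability at most $1/n$.

By AM–GM, then this observation, and then the geometric series,

$$
(t\,x^m)^p
= n\,x^{\mathbb E S}
\ \le\ n\,\mathbb E\,x^{S}
\ \le\ \sum_{v\in\mathbb Z^p}x^{|v_1|+\dots+|v_p|}
=\Big(\frac{1+x}{1-x}\Big)^{p}
=\Big(1+\frac t4\Big)^{p}.
\tag{1}
$$

Bernoulli's inequality gives $x^m=(1+8/t)^{-m}\ge1-8m/t$. Taking $p$-th roots in (1) and using $t\ge2$, we get

$$
t-8m\ \le\ 1+\frac t4\ \le\ \frac{3t}4 .
$$

Hence $\mathbb E S=pm\ge pt/32$. There are $n$ keys and each swap involves two of them, so $\mathbb E M\ge npt/64$. ∎

Here AM–GM is applied to the values of $x^S$ over all inputs, whose geometric mean is $x^{\mathbb E S}$. Bernoulli's inequality is used in the form $(1+y)^{-m}\ge1-my$ for real $m,y\ge0$. This says that the convex function $y\mapsto(1+y)^{-m}$ lies above its tangent at $0$.

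## 3. Comparison with the counting proof

Even when stripped of Kolmogorov complexity and lower-order terms, the proof in [3, 4] has four steps.

1. Show that the $np$ inversion-table entries determine the input, by undoing the passes in reverse order.
2. Count the tables with sum at most $N$. There are at most $\binom{N+np}{np}$.
3. Estimate this binomial coefficient and $n!$, and solve for $N$.
4. Pass from a bound for most inputs to a bound on the mean.

The usual estimate in step 3 is

$$
\binom{N+np}{np}\le\Big(e\Big(1+\frac N{np}\Big)\Big)^{np}.
$$

It says nothing when $\ln n\le p\le\log_2 n$, because its right side then exceeds $n!$ already at $N=0$. A second estimate is needed to bound swaps in that range.

In Section 2, step 1 is replaced by the fact that a key's displacement is the sum of its steps. Steps 2–4 and the extra case are replaced by (1) and a linear inequality. The proof does not even need to know which pairs insertion sort swaps.

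## 4. What else the argument gives

This section is not needed for Theorem 1.

### Other algorithms and other inputs

**Theorem 2.** *Let $h_1,\dots,h_p$ be positive integers, with $1\le p\le\log_2 n$. For each permutation of $1,\dots,n$, fix any sequence of swaps that sorts it, in which every swap exchanges two positions at one of the distances $h_1,\dots,h_p$. Draw the input from any distribution under which each key has a uniform starting position. Then the expected number of swaps is at least $pn^{1+1/p}/64$.*

*Proof.* Label each swap with an index $k$ such that its distance is $h_k$. Let $d_k$ be the key's net number of rightward steps in swaps labelled $k$. Now repeat Section 2, with AM–GM weighted by the input distribution. ∎

So the increments may be reused and interleaved freely, and the algorithm may know the input in advance. Moreover, **the bound holds for the average over the $n$ cyclic rotations of any one list**. Counting inputs cannot show this, since there are only $n$ of them.

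### Almost all inputs

The proof in [3] also gives the lower bound for all but a $1/n$ fraction of the inputs. Applying our observation to all keys at once recovers this, with an exponentially small exceptional fraction.

**Proposition 3.** *In the setting of Theorem 1, if $n\ge4$ then*

$$
\Pr\big[M\le pn^{1+1/p}/2000\big]\ \le\ 0.94^{\,np}.
$$

*Proof.* Keep $t=n^{1/p}$, but now take $x=t/(t+64)$, so that $(1+x)/(1-x)=1+t/32$. The vectors $(d_1,\dots,d_p)$ of all $n$ keys together determine the input. The absolute values of their $np$ entries sum to at most $2M$. As in (1),

$$
n!\;\mathbb E\,x^{2M}\le(1+t/32)^{np}.
$$

Let $a=npt/2000$. Then $x^{-2a}\le e^{128a/t}=e^{0.064np}$. Markov's inequality and $n!\ge(n/e)^n$ give

$$
\Pr[M\le a]\ \le\ x^{-2a}\,\mathbb E\,x^{2M}
\ \le\ \Big[e^{1+0.064p}\Big(\frac1t+\frac1{32}\Big)^{p}\Big]^n .
$$

For $p\ge2$ the bracket is at most $(e^{0.564}\cdot17/32)^p<0.94^p$. For $p=1$ we have $t=n\ge4$, and the bracket is at most $e^{1.064}\cdot9/32<0.94$. ∎

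### Sharpness of Theorem 2

Theorem 2 is optimal up to its constant. This follows from the classical three-phase routing on grids (see, for example, [1]), which we recall for completeness.

**Proposition 4.** *Let $n=b^p$ with $b\ge2$ an integer. Every permutation can be sorted with at most $pn(b-1)<pn^{1+1/p}$ swaps at distances $1,b,\dots,b^{p-1}$.*

*Proof.* We use induction on $p$, the case $p=0$ being trivial. Write the list as $b$ consecutive rows of length $b^{p-1}$. Form a bipartite multigraph with one edge per key, joining its current column to its target column. This graph is $b$-regular, so by Kőnig's theorem [5] its edges split into $b$ perfect matchings. Proceed in three phases.

1. Rearrange each column so that its key from the $j$-th matching lies in row $j$. Each row now has exactly one key for each target column.
2. Rearrange each row, by induction, so that every key reaches its target column.
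3. Sort each column.

Any rearrangement of a column takes at most $b(b-1)/2$ swaps at distance $b^{p-1}$. So phases 1 and 3 together cost at most $n(b-1)$. Phase 2 costs at most $b\cdot(p-1)b^{p-1}(b-1)=(p-1)n(b-1)$. ∎

Any improvement in the order of Theorem 1 must therefore use more about Shellsort than the distances at which it swaps.
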